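# Statistical structures of constant sectional K-curvature: classification and rigidity without the trace-free condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opozda proved that a trace-free conjugate symmetric statistical structure of constant sectional $K$-curvature is trivial, or has flat metric and parallel cubic form. We remove the trace-free condition and give explicit local normal forms for every sign of the curvature. In dimension $n\ge3$, we prove that the cubic form is parallel as soon as its trace is a conformal vector field, with one explicit exception. Nothing is assumed about the curvature of the metric. For negative $K$-curvature we also prove a pointwise estimate, determine the topology of complete structures, and prove a Bernstein theorem.

## 1. Introduction

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$, with Levi-Civita connection $\nabla$. All objects are smooth. A statistical structure is given by a symmetric cubic form $C(X,Y,Z)=g(K_XY,Z)$. We call $(g,K)$ an **$A$-structure**, for $A\in\mathbb R$, if $Q=\nabla C$ is totally symmetric (conjugate symmetry) and the sectional $K$-curvature is the constant $A$:
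$$[K_X,K_Y]Z=A\big(g(Y,Z)X-g(X,Z)Y\big).\tag{1}$$
Put $E=\operatorname{tr}_gK$ and $T(X,Y)=g(\nabla_XE,Y)$. The tensor $T$ is the trace of $Q$, so it is symmetric. Thus $E^\flat$ is closed, and $E$ is conformal exactly when $\nabla E=\mu\,\mathrm{Id}$ for some function $\mu$.

We identify symmetric tensors with polynomials on tangent spaces, and extend $g=\langle\,,\rangle$ complex bilinearly.

### Previous results

The main theorem of Opozda [O1, §4] says that an $A$-structure with $E=0$ has $K=0$, or has flat metric and $\nabla K=0$. It extends theorems of Ejiri [E] and Vrancken–Li–Simon [VLS]. The best results I know for $E\neq0$ are the following.

* If $\nabla E=0$, $A=0$ and $X\mapsto K_X$ is everywhere injective, then $g$ is flat and $\nabla K=0$ [O1, §4]. Liu, Xu and Zhi [LXZ] reproved this using Frobenius algebras and Darboux–Egorov metrics, and proposed the study of general constant $K$-curvature.
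* If $\nabla E=0$, $A\le0$ and $\operatorname{Ric}_g\ge0$, then $\nabla K=0$ [O2, Theorem 4.17].
* Conformal $E$ has been treated for submanifolds whose metric $g$ itself has constant curvature. Cheng, Hu and Xing [CHX] studied centroaffine hypersurfaces. Luo and Xing [LX, Theorem 1.1] recently proved that such Legendrian submanifolds of the unit sphere are totally geodesic or locally weighted Clifford immersions.

### New results

**Theorem 1 (rigidity).** *Let $(g,K)$ be an $A$-structure. Suppose that $n\ge3$ and $E$ is conformal, or that $n=2$ and $\nabla E=0$. Then one of the following holds.*

*(a) $\nabla K=0$. In this case $g$ is flat if $A<0$, and $g$ locally splits off a Euclidean factor if $K\ne0$.*

*(b) $A=0$, and near every point there are coordinates with $g=\sum dx_i^2$ and $C=\mu\sum x_i\,dx_i^3$, where $\mu\neq0$ is constant.*

In particular, $\nabla E=0$ implies $\nabla K=0$ for every $A$ and every $n\geq 2$. This removes the sign, Ricci and injectivity assumptions above. The conformal statement is false for $n=2$ (§6).

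Next we drop every condition on $E$. There are three models, in which subscripts on $\varphi$ and $\psi$ denote partial derivatives.

**Type I ($A\ne0$).** Let $\mathbb A$ be $\mathbb R^{n+1}$ or $\{u\in\mathbb C^2\times\mathbb R^{n-1}:u_1=\bar u_0\}$, with coordinates $u_0,\dots,u_n$. In the second case we use Wirtinger derivatives. Put $\mathbf 1=(1,\dots,1)$. Let $\varphi$ be a real function on an open set invariant under translation along $\mathbf 1$, with $\varphi(u+t\mathbf 1)=\varphi(u)+t$. On the hypersurface $\{\varphi=0\}$ put
$$g=-\frac1A\sum\varphi_i\,du_i^2,\qquad C=-\frac1A\sum\varphi_i\,du_i^3.\tag{2}$$
We require only that $g$ be positive definite. For $A<0$ this means that $\mathbb A=\mathbb R^{n+1}$ and all $\varphi_i>0$.

**Type II ($A>0$).** Let $k\ge0$, and let $(L,\gamma)$ be any Riemannian manifold of dimension $n-k-1\ge0$. On an open subset of $\mathbb R\times\mathbb R^k\times L$, let $\psi(v,y,x)$ satisfy $\psi_v>0>\psi_{y_i}$. Put $r_i=-\psi_{y_i}/(A\psi_v)$, $h=\gamma/\psi_v$ and
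$$g=\frac{dv^2}{A}+\sum r_i\,dy_i^2+h,\qquad C=3\,dv\,g-\frac{dv^3}{A}+\sum r_i\,dy_i^3.\tag{3}$$

**Type III ($A=0$).** Omit $v$ and the terms containing $dv$ from (3). Take $\dim L=n-k$, $h=\gamma$ and $r_i=\psi_{y_i}>0$, where $\psi=\psi(y,x)$.

**Theorem 2 (classification).** *Every model is an $A$-structure. Conversely, every $A$-structure is isomorphic to a model near each point of a dense open set $M_0$. If $A<0$, then $M_0=M$.*

For $A\ge0$ we do not describe how the models fit together across $M\setminus M_0$. Theorem 1 nevertheless holds on all of $M$.

**Theorem 3 (negative $K$-curvature).** *Let $(g,K)$ be an $A$-structure with $A<0$.*

*(i) At every point, $|\nabla K|^2\le\left(3+\frac n4\right)|\nabla E|^2$.*

*(ii) If $g$ is complete, then the universal cover is a type I model with $\varphi$ defined on all of $\mathbb R^{n+1}$. The manifold $M$ is diffeomorphic to a complete flat manifold, and $(g,K)$ deforms through complete $A$-structures to a trace-free one.*

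*(iii) If $g$ is complete and $|E|$ is constant, then $g$ is flat and $\nabla K=0$.*

Two known ideas underlie the proofs. Adjoining a unit turns (1) into associativity; see Fox [F1, F2] for this circle of ideas. Semisimple Frobenius structures have canonical coordinates and a metric potential [D, H]. We prove the versions we need and also treat the non-semisimple cases.

## 2. Linear algebra

Fix a tangent space $V$. On $B=\mathbb R1\oplus V$ define a commutative product with unit $1$ by
$$XY=K_XY-A\langle X,Y\rangle1 .$$
Then
$$X(YZ)=K_XK_YZ-A\langle Y,Z\rangle X-A\,C(X,Y,Z)1.$$
So (1) says that the multiplication operators commute, which is equivalent to associativity of $B$. The projection $\varepsilon:B\to\mathbb R$ along $V$ satisfies
$$\varepsilon(XY)=-A\langle X,Y\rangle,\qquad \varepsilon(XYZ)=-A\,C(X,Y,Z).\tag{4}$$

Call a complex covector $\alpha$, with dual vector $a$, a **root** if
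$$C(a,X,Y)=\alpha(X)\alpha(Y)+A\langle X,Y\rangle.\tag{5}$$
The roots are exactly the restrictions to $V$ of the unital homomorphisms $\chi:B\to\mathbb C$. For distinct roots, the identity $K_aa'=K_{a'}a$ gives $\langle a,a'\rangle=A$.

**Lemma 4.** *If (1) holds, then one of the following occurs.*

*(s) $A\neq0$, and there are $n+1$ roots $\alpha_i$, whose homomorphisms identify $B$ with one of the two algebras $\mathbb A$ under the componentwise product.*

*(d) $A\ge0$, and there are mutually orthogonal real covectors $\alpha,f_1,\dots,f_k$, with $|\alpha|^2=A$ and $f_i\ne0$, such that*
$$C=3\alpha g-\alpha^3/A+\sum f_i^3/|f_i|^2.\tag{6}$$
*The first two terms are omitted if $A=0$. The roots are $\alpha$ and the $\alpha+f_i$, and $E^\flat=(n+1)\alpha+\sum f_i$.*

*Conversely, every form (6) satisfies (1).*

*Proof.* If $A=0$, the symmetric operators $K_X$ have a common orthonormal eigenbasis $e_i$. For $i\neq j$, the vector $K_{e_i}e_j$ is proportional to both $e_i$ and $e_j$, so it vanishes. This gives (6). The converse and the list of roots are immediate in this basis.

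Let $A\ne0$. The form $(b,b')\mapsto\varepsilon(bb')$ on $B$ is positive definite if $A<0$, and has signature $(1,n)$ if $A>0$. If $B$ has no nonzero nilpotents, it is a product of copies of $\mathbb R$ and $\mathbb C$. Each copy of $\mathbb C$ contributes signature $(1,1)$, so there is at most one. This is (s).

Otherwise take $s=c1+X\ne0$ with $s^2=0$. The ideal $sB$ is totally isotropic. Hence $A>0$, $sB=\mathbb Rs$ and $c^2=A|X|^2\ne0$. The equation $bs=\chi(b)s$ defines a real homomorphism. Applying $\varepsilon$ shows that its root is dual to $a=-AX/c$, so $|a|^2=A$.

For $|a|^2=A$, equation (5) says precisely that $C=3\alpha g-\alpha^3/A+C'$, where $C'$ is a cubic form on $a^\perp$. Let $K'$ correspond to $C'$. Condition (1) is equivalent to total symmetry of
$$\Lambda(X,Y,Z,W)=\langle K_XY,K_ZW\rangle-A\langle X,Y\rangle\langle Z,W\rangle .$$
By (5), $\Lambda(a,\cdot,\cdot,\cdot)=\alpha^{\otimes3}+AC$ is symmetric. On $a^\perp$ we have $K_XY=K'_XY+\langle X,Y\rangle a$, and hence $\Lambda=\langle K'_XY,K'_ZW\rangle$. So (1) holds exactly when the $K'_X$ commute. The case $A=0$ now gives (6) and its converse.

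Every root has the form $\alpha+f$ with $f\perp\alpha$. For such a covector, (5) reduces to the root equation for $f$ and $C'$ with constant $0$. Thus $f=0$ or $f=f_i$. Tracing (6) gives $E^\flat$. ∎

## 3. Proof of Theorem 2

### 3.1. The roots are smooth closed forms

The algebras $B$ form a smooth bundle. The eigenvalues of the operator $\ell_b$ of multiplication by $b$ are the numbers $\chi(b)$. Given a point, choose a local section $b$ that separates the homomorphisms there. Continuity of eigenvalues shows that the number of roots is lower semicontinuous. Being bounded, it is locally constant on a dense open set $M_0$. If $A<0$ it always equals $n+1$, so $M_0=M$.

Near a point of $M_0$, each cluster of eigenvalues of $\ell_b$ comes from exactly one homomorphism $\chi_i$. The spectral projection $\Pi_i$ of the cluster is smooth, and $\chi_i(b')=\operatorname{tr}(\ell_{b'}\Pi_i)/\operatorname{tr}\Pi_i$. Thus the roots are locally smooth on $M_0$. The alternative in Lemma 4 is also locally constant there, since for $A>0$ case (d) has at most $n$ roots.

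Let $\alpha$ be any local root, and put $HZ=\nabla_Za$. Differentiating (5) gives
$$Q(Z,a,X,Y)+C(HZ,X,Y)=\langle HZ,X\rangle\alpha(Y)+\alpha(X)\langle HZ,Y\rangle .\tag{7}$$
Taking $Y=a$ and using (5), we get
$$Q(Z,X,a,a)=(\langle a,a\rangle-A)\langle HZ,X\rangle.$$
Therefore a root with $\langle a,a\rangle\ne A$ is closed.

In case (s), write $\varepsilon=\sum p_i\chi_i$. The nondegenerate form $\varepsilon(b^2)$ equals $\sum p_i\chi_i(b)^2$, so all $p_i\ne0$. Computing its inverse in the splitting $\mathbb R1\oplus V$ gives $\delta_{ij}/p_i=1-\langle\alpha_i,\alpha_j\rangle/A$. That is,
$$\langle\alpha_i,\alpha_j\rangle=A-A\,\delta_{ij}z_i,\qquad z_i:=1/p_i.\tag{8}$$
So all roots are closed.

In case (d), the roots $\alpha+f_i$ have squared length greater than $A$ and are closed. The remaining root is closed because
$$E^\flat=(n+1-k)\alpha+\sum(\alpha+f_i)$$
is closed.

Thus $H$ is always symmetric. Taking $Y=a'$ in (7), for a different root $\alpha'$, gives
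$$Q(Z,X,a,a')=\langle Ha',Z\rangle(\alpha-\alpha')(X).$$
By symmetry in $X$ and $Z$,
$$\nabla_{a'}a\ \text{ is proportional to }\ a-a'.\tag{9}$$

### 3.2. A test for conjugate symmetry

Let $\delta$ denote the exterior derivative on the vector space $T_pM$. For a cubic form $C$, define a 1-form on this vector space by
$$\theta[C]_X(Z)=(\nabla_ZC)(X,X,X).$$
Then $\nabla C$ is symmetric at $p$ exactly when $\delta\theta[C]=0$. In that case $\theta[C]=\frac14\delta Q$.

Suppose that a metric of any signature is $r\,dy^2$ plus terms not containing $dy$. The Christoffel formula gives
$$\nabla dy=\frac{\partial_yg-2\,dr\,dy}{2r},\tag{10}$$
where $\partial_y$ acts on the coefficients of $g$. Regarding $dy$ and $dr$ as linear functions on $T_pM$, we obtain
$$\theta[r\,dy^3]=dy^3\,\delta(dr)+\tfrac32r\,dy^2\,\delta(\nabla dy)=\tfrac34\,dy^2\,\delta(\partial_yg)-\tfrac12\,\delta(dr\,dy^3).\tag{11}$$
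These formulas also hold in the complex coordinates on $\mathbb A$.

### 3.3. Case (s)

Locally write $\alpha_i=du_i$. By Lemma 4, $u$ is a local embedding in $\mathbb A$ as a hypersurface transverse to $\mathbf 1$. Define $\varphi(u(x)+t\mathbf 1)=t$. Both $d\varphi$ and $\sum p_i\,du_i$ vanish on the tangent spaces of the hypersurface and equal $1$ on $\mathbf 1$. Hence $p_i=\varphi_i$, and (4) gives (2).

Conversely, take a type I model and put $\varepsilon=d\varphi$. The componentwise product of $\mathbb A$ satisfies (4) on $\ker\varepsilon$, and these identities determine the product. So $B\cong\mathbb A$ is associative, and (1) holds.

On the domain of $\varphi$, put $\tilde g=\sum\varphi_i\,du_i^2$ and $\tilde C=\sum\varphi_i\,du_i^3$. By (11),
$$\theta[\tilde C]=\delta\sum_{i,j}\varphi_{ij}\left(\tfrac38\,du_i^2du_j^2-\tfrac12\,du_i^3du_j\right)=\tfrac18\,\delta\sum_{i<j}\varphi_{ij}(du_i-du_j)^4.$$
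The last step uses $\sum_j\varphi_{ij}=0$. In the coordinates $(x,t)\mapsto u(x)+t\mathbf 1$ we have $\tilde g=dt^2-Ag$. Thus $\{\varphi=0\}$ is totally geodesic, and $\nabla C$ is symmetric. Restricting, and taking traces with (8), we obtain
$$Q=-\frac1{2A}\sum_{i<j}\varphi_{ij}(\alpha_i-\alpha_j)^4,\qquad T=\frac12\sum_{i<j}\varphi_{ij}(z_i+z_j)(\alpha_i-\alpha_j)^2,\tag{12}$$
$$E^\flat=\sum\alpha_i,\qquad |E|^2=A\Big((n+1)^2-\sum z_i\Big).\tag{13}$$

### 3.4. Case (d)

By (9), the vectors dual to the roots span an integrable distribution. Let $x$ be a full set of local first integrals. Write $f_i=dy_i$ and, if $A>0$, $\alpha=dv$. In the coordinates $(v,y,x)$, the pair $(g,C)$ has the form (3). Here $r_i=|f_i|^{-2}$, and $h$ is a positive quadratic form in $dx$ whose coefficients may depend on all variables. When $A=0$, all terms involving $v$ are omitted.

Every pair of this form satisfies (1), by Lemma 4. It remains to decide when $\nabla C$ is symmetric.

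Put $g'=\sum r_i\,dy_i^2+h$ and $\partial_i=\partial_{y_i}$. By (10), $\nabla dv=\frac A2\partial_vg'$, so
$$\theta[3\,dv\,g-dv^3/A]=\tfrac{3A}4\,g'\,\delta(\partial_vg').$$
Together with (11), this shows that conjugate symmetry is equivalent to
$$\sum_i\delta(dy_i^2)\wedge\delta(\partial_ig')+A\,\delta g'\wedge\delta(\partial_vg')=0 .$$
Set $D_i=\partial_i+Ar_i\partial_v$. The $yy$, $yx$ and $xx$ components of this equation are
$$D_ir_j=D_jr_i,\qquad D_ih=A(\partial_vr_i)h,\qquad A\,\delta h\wedge\delta(\partial_vh)=0.\tag{14}$$

For $A=0$, these say that locally $r_i=\psi_{y_i}$ and $h=\gamma(x)$. This is type III.

Let $A>0$ and $k<n-1$. The third equation says that every vector is an eigenvector of $\partial_vh$ relative to $h$. Equivalently, $\partial_vh$ is proportional to $h$. By the second equation, so is each $\partial_ih$. Hence locally $h=\rho\,\gamma(x)$ with $\rho>0$, and (14) becomes
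$$D_ir_j=D_jr_i,\qquad D_i\rho=A\rho\,\partial_vr_i.$$
For fixed $x$, put $\eta=(dv-A\sum r_i\,dy_i)/\rho$. These two conditions say exactly that $d\eta(D_i,D_j)=0$ and $d\eta(D_i,\partial_v)=0$. They are therefore equivalent to the local existence of $\psi$ with $\psi_v=1/\rho$ and $\psi_{y_i}=-Ar_i/\rho$. This is type II.

If $A>0$ and $k=n-1$, only the first equation in (14) is present. It is the Frobenius condition for $dv-A\sum r_i\,dy_i$, and we take $1/\rho$ to be a positive integrating factor.

All these steps are equivalences, so both directions of Theorem 2 follow. ∎

## 4. Proof of Theorem 1

Assume $T=\mu g$, with $\mu=0$ if $n=2$. We first work in a model.

### 4.1. Type I: proof that $\mu=0$

Put $N=n+1$. Extend functions on $M$ to be constant along $\mathbf 1$, and write $\partial_i=\partial/\partial u_i$. Since $\sum p_i=1$ and $\sum p_i\alpha_i=0$, we have
$$-Ag=\sum_{i<j}p_ip_j(\alpha_i-\alpha_j)^2.$$
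The forms $(\alpha_i-\alpha_j)^2$, $i<j$, are a basis of the complex quadratic forms. So by (12), the equation $T=\mu g$ is equivalent to
$$(z_i+z_j)\varphi_{ij}=m\,p_ip_j\quad(i\ne j),\qquad m=-2\mu/A.\tag{15}$$

Suppose that $m\ne0$ on an open set. Then $z_i+z_j$ and $\varphi_{ij}$ are nonzero there for all $i\neq j$. Put $f=\sum u_i-N\varphi$. Using $\sum_i\varphi_{ik}=0$, we find
$$\partial_k\sum_iz_i=\sum_i(z_k^2-z_i^2)\varphi_{ik}=m\sum_i(p_i-p_k)=m\,\partial_kf.\tag{16}$$
Hence $dm\wedge df=0$. The $p_i$ are not locally constant, so after shrinking we may assume $df\ne0$. Then
$$\partial_km=\kappa m^2(1-Np_k)$$
for some function $\kappa$.

Take distinct $i,j,k$. In this subsection write $(x,y,z)=(z_i,z_j,z_k)$ and
$$S=x+y+z,\qquad\sigma=xy+yz+zx,\qquad P=(x+y)(y+z)(z+x).$$
We have $\varphi_{ij}=m/(xy(x+y))$ and $\partial_kx=-mx/(z(x+z))$, and similarly for $y$. Therefore
$$\frac{\varphi_{ijk}}{\varphi_{ij}}=\frac mz\left[\kappa(z-N)+\frac{(2x+y)(y+z)+(x+2y)(x+z)}{P}\right].$$
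The last numerator equals $(x+y)S+2\sigma$. Consequently
$$\varphi_{ijk}=\frac{m^2}{xyz}\left[\frac{\Psi(x,y,z)}{(x+y)P}+\frac SP-\kappa\right],\qquad \Psi:=\kappa(S-N)P+2\sigma.\tag{17}$$
The left side is symmetric in $i,j,k$. On the right, only the factor $x+y$ is not symmetric. Hence
$$\Psi(x,y,z)=0\quad\text{unless }x=y=z.$$

Now use $n\ge3$. Let $x,y,z,t$ be the values of $z_\bullet$ at four distinct indices, and let $\Sigma$ be their sum. If $x\ne y$ and $z\ne t$, expanding gives
$$0=\frac{\Psi(x,y,z)-\Psi(x,y,t)}{(x+y)(z-t)}=\kappa\big(\Sigma^2-N\Sigma+xy-zt\big)+2 .$$
Thus $\kappa\ne0$. Interchanging the two pairs and subtracting, we obtain
$$x\ne y,\ z\ne t\quad\Longrightarrow\quad xy=zt.\tag{18}$$

Suppose that $x,y,z$ are distinct. Then $t$ differs from two of them, say $y$ and $z$. By (18), $xy=zt$ and $xz=yt$. So $y^2=z^2$, contradicting $y\ne z$ and $y+z\ne0$. Hence the $z_i$ take at most two values at each point.

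Shrink the open set so that the pattern of equalities among the $z_i$ is constant. Some value $x$ has multiplicity $r\ge2$; say $z_i\equiv z_j\equiv x$ with $i\neq j$. Differentiating $p_i\equiv p_j$ gives $\varphi_{ii}=\varphi_{ij}=m/(2x^3)$. If $r=N$, this contradicts $\sum_k\varphi_{ik}=0$. Otherwise, let $y$ be the other value. Then $\sum_k\varphi_{ik}=0$ and $\sum p_k=1$ read
$$\frac r{2x^3}+\frac{N-r}{xy(x+y)}=0,\qquad \frac rx+\frac{N-r}y=1.$$
The first equation makes $y/x$ a root of a fixed quadratic, so $y/x$ is locally constant. The second then makes $x$ locally constant. This contradicts $\varphi_{ij}\ne0$. Therefore $\mu\equiv0$.

### 4.2. Type I: proof that $\nabla K=0$

Now $(z_i+z_j)\varphi_{ij}=0$ for $i\ne j$. By (8),
$$\langle\alpha_i-\alpha_j,\alpha_i-\alpha_j\rangle=-A(z_i+z_j).$$
A nonzero real or purely imaginary covector is not null. So $\varphi_{ij}=0$ for $i\ne j$, except possibly for $\varphi_{0j}=\overline{\varphi_{1j}}$ with $j\ge2$ in the complex model.

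If $\varphi_{0j}\ne0$ at a point, then $p_0+p_j\equiv0$ nearby. Applying $\partial_1$ gives $0=\varphi_{01}+\varphi_{1j}=\overline{\varphi_{0j}}$, a contradiction.

Since the row sums of $(\varphi_{ij})$ vanish, its diagonal vanishes too. Thus $\varphi$ is affine, $g$ is flat and $\nabla K=0$.

### 4.3. Types II and III

Here $E^\flat=(n+1)dv+\sum dy_i$. By (10),
$$T=\frac{(n+1)A}2\,\partial_vg'+\sum_i\frac{\partial_ig'-2\,dr_i\,dy_i}{2r_i}.$$
The mixed components of $T=\mu g$ show that $r_i$ is independent of $v$ and $x$, and that
$$\partial_jr_i/r_i+\partial_ir_j/r_j=0\qquad(i\neq j).$$
By (14), $\partial_jr_i=\partial_ir_j$. Since the $r_i$ are positive, it follows that $r_i=r_i(y_i)$. Also (14) gives $\partial_ih=-Ar_i\partial_vh$. The $dy_i^2$ and $L$ components now read
$$-\frac{r_i'}{2r_i^2}=\mu,\qquad\frac{(n+1-k)A}{2}\,\partial_vh=\mu h.\tag{19}$$

If $A>0$, then $T(\partial_v,\partial_v)=0$ gives $\mu=0$. If $A=0$ and $\dim L>0$, then (19) gives $\mu=0$.

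Whenever $\mu=0$, equations (14) and (19) show that the $r_i$ are constant and that $h$ depends only on $x$. So $g$ is a Riemannian product, $dv$ and the $dy_i$ are parallel, and $\nabla K=0$. The Euclidean factor is nontrivial if $K\ne0$.

There remains the case $A=0$, $k=n$. Put $dx_i=\sqrt{r_i}\,dy_i$ and $\lambda_i=r_i^{-1/2}$. Then
$$g=\sum dx_i^2,\qquad C=\sum\lambda_i(x_i)\,dx_i^3,\qquad d\lambda_i/dx_i=\mu\quad\text{for every }i.$$
As $n\ge2$, the function $\mu$ is constant.

### 4.4. Extension to $M$

In all cases $d\mu=0$ on $M_0$, so $\mu$ is constant on $M$.

If $\mu=0$, then $\nabla K=0$ on $M_0$, and hence on $M$. Parallel transport then identifies the algebras $B$, so $M_0=M$. The local descriptions in §§4.2–4.3 hold everywhere, which proves (a).

If $\mu\ne0$, then $A=0$. On $M_0$ the metric is flat, $Q=\mu\sum dx_i^4$ is parallel, and $\mu C=Q(E,\cdot,\cdot,\cdot)$. Flatness, $\nabla Q=0$ and the last identity extend to $M$ by continuity. Thus every point has Euclidean coordinates in which $Q=\mu\sum dx_i^4$. After a translation, $E=\mu\sum x_i\partial_{x_i}$, and (b) follows. ∎

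## 5. Proof of Theorem 3

For $A<0$ all roots are real and all $p_i$ are positive.

**(i)** For $i\ne j$, let $\nu_{ij}$ be the unit covector along $\alpha_i-\alpha_j$. By (12), there are real numbers $q_{ij}=q_{ji}$ with
$$Q=\sum_{i<j}q_{ij}\nu_{ij}^4,\qquad T=\sum_{i<j}q_{ij}\nu_{ij}^2.$$
Put $t_{ij}=z_i/(z_i+z_j)$ and $s_{ij}=t_{ij}t_{ji}\in(0,\frac14]$. By (8), covectors with disjoint index pairs are orthogonal, and $\langle\nu_{ij},\nu_{ik}\rangle^2=t_{ij}t_{ik}$ for $j\ne k$. Define vectors $b,c\in\mathbb R^{n+1}$ and a number $w\ge0$ by
$$b_i=\sum_{j\ne i}q_{ij}t_{ij},\qquad c_i=\sum_{j\ne i}q_{ij}s_{ij},\qquad w^2=2\sum_{i<j}q_{ij}^2s_{ij}.$$
Since $t_{ij}+t_{ji}=1$, we have
$$t_{ij}^2=t_{ij}-s_{ij},\qquad1-t_{ij}^2-t_{ji}^2=2s_{ij},\qquad1-t_{ij}^4-t_{ji}^4=4s_{ij}-2s_{ij}^2.$$
Expanding the tensor norms gives
$$|T|^2=|b|^2+w^2,\qquad|Q|^2=|b-c|^2+\sum_{i<j}q_{ij}^2(4s_{ij}-2s_{ij}^2).$$
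By Cauchy–Schwarz, $c_i^2\le\frac n4\sum_{j\ne i}q_{ij}^2s_{ij}$, so $|c|^2\le\frac n4w^2$. Therefore
$$|Q|^2\le\Big(|b|+\tfrac{\sqrt n}2w\Big)^2+2w^2\le\Big(3+\frac n4\Big)|T|^2 .$$

**(ii)** On the universal cover $\tilde M$, the roots are globally defined exact forms $du_i$. Give $W=\mathbb R^{n+1}/\mathbb R\mathbf 1$ its quotient Euclidean metric $g_0$, and let $\pi$ be the projection onto $W$. Since $\sum p_i\alpha_i=0$ and $0<p_i<1$,
$$|A|\,g(X,X)=\min_{c\in\mathbb R}\sum p_i(\alpha_i(X)-c)^2\le\min_{c\in\mathbb R}\sum(\alpha_i(X)-c)^2=|d(\pi\circ u)X|^2.\tag{20}$$
Hence $(\pi\circ u)^*g_0$ is complete. So $\pi\circ u$ is a covering of $W$, and thus a diffeomorphism. The formula $\varphi(u(x)+t\mathbf 1)=t$ therefore defines $\varphi$ on all of $\mathbb R^{n+1}$.

A deck transformation permutes the roots. It therefore acts on $u$ by a permutation followed by a translation, and this affine map preserves $\varphi$. Thus $\Gamma=\pi_1(M)$ acts freely and properly discontinuously on $W$ by isometries, and $M\cong W/\Gamma$.

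For $0\le s\le1$, put
$$\varphi^s=(1-s)\varphi+\frac s{n+1}\sum u_i.$$
Transfer its type I structure to $W$ by $\pi$. It has weights $p_i=\varphi^s_i$ and roots $du_i-d\varphi^s$. Since $d\varphi^s$ is $\Gamma$-invariant, the structure descends to $M$. For $s>0$ we have $p_i\ge s/(n+1)$, so the first equality in (20) shows that its metric is complete. At $s=1$ the roots sum to zero, so the structure is trace-free by (13).

**(iii)** We use the classical argument by characteristics for entire solutions of eikonal equations. Put $G(p)=\sum1/p_i$. By (ii) and (13), $G(D\varphi)$ is constant on $\mathbb R^{n+1}$. Hence the vector field $U=(DG)(D\varphi)$ satisfies $(D^2\varphi)U=0$.

It follows that $D\varphi$, and therefore $U$, is constant along each integral curve of $U$. The flow of $U$ is thus $u\mapsto u+tU(u)$, and it is defined for all real $t$. Its differential $I+t\,(D^2G)(D^2\varphi)$ is invertible for every $t$.

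As $D^2G$ is positive definite, $(D^2G)(D^2\varphi)$ is diagonalizable with real eigenvalues. These must all vanish. So $D^2\varphi=0$, which means that $g$ is flat and $\nabla K=0$. ∎

## 6. Sharpness

**The conformal statement fails for $n=2$.** Let $A<0$. On the open triangle $\{p_i>0,\ p_0+p_1+p_2=1\}$, put $S=\sum z_i\ge9$ and $m=(S-1)/(S-3)$. Consider the system
$$\partial_jp_i=w_{ij},\qquad w_{ij}=\frac{m\,p_ip_j}{z_i+z_j}\quad(i\ne j),\qquad w_{ii}=-\sum_{j\neq i}w_{ij}.$$
For fixed $i$, the skew $3\times3$ matrix $\partial_kw_{ij}-\partial_jw_{ik}$, computed using the system, has zero row sums. So integrability need only be checked for distinct $i,j,k$.

The computations (16) and (17) apply, with
$$\kappa=\frac{1}{m}\frac{dm}{dS}=-\frac2{(S-1)(S-3)}.$$
Since $\sum p_i=1$, we have $\sigma=z_0z_1z_2$ and $P=\sigma(S-1)$. Hence $\Psi=0$, and the system has local solutions by the Frobenius theorem. As $w$ is symmetric, $p=D\varphi$ for some $\varphi$. By (15), the resulting structure has $\nabla E=-\frac{Am}2\,\mathrm{Id}\ne0$.

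**Smallness of $E$ does not force flatness, even on a torus.** Let $A<0$. The function
$$f_0=\log\Big(\frac1{n+1}\sum e^{u_i}\Big)-\frac1{n+1}\sum u_i$$
descends to $W$, and $f_0$ and $df_0$ vanish at $0$. Cut it off at a small scale $\epsilon$ and extend it periodically to a function $f$ with $|df|=O(\epsilon)$. Then $\varphi=\frac1{n+1}\sum u_i+f$ defines an $A$-structure on a torus. By (13), $\sup|E|\to0$ as $\epsilon\to0$. Near $0$, however, $g=|A|^{-1}\sum dp_i^2/p_i$ is a multiple of the Fisher metric of the simplex and has curvature $|A|/4$.

**Theorem 3(iii) needs $A<0$.** For $A>0$, use (3) on $S^1\times L$ with $k=0$ and $h=\rho(v)\gamma$, where $\rho>0$ is nonconstant. For $A=0$ and $n\ge3$, use type III on $T^2\times L$ with nonconstant positive functions $r_1(x),r_2(x)$ satisfying $1/r_1+1/r_2=1$. For closed $L$, both examples are compact and have constant $|E|$. By §4.3, neither has parallel $E$.

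## References

[CHX] X. Cheng, Z. Hu, C. Xing, *On centroaffine Tchebychev hypersurfaces with constant sectional curvature*, Results Math. 77 (2022).

[D] B. Dubrovin, *Geometry of 2D topological field theories*, in Lecture Notes in Math. 1620, Springer, 1996.

[E] N. Ejiri, *Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms*, Proc. Amer. Math. Soc. 84 (1982).

[F1] D. J. F. Fox, *Commutative algebras with nondegenerate invariant trace form and trace-free multiplication endomorphisms*, preprint, 2020.

[F2] D. J. F. Fox, *Sectional nonassociativity of metrized algebras*, arXiv:2211.01073.

[H] N. Hitchin, *Frobenius manifolds*, in Gauge Theory and Symplectic Geometry, Kluwer, 1997.

[LX] Y. Luo, C. Xing, *Legendrian submanifolds in the unit sphere with conformal Maslov form and constant sectional curvature*, arXiv:2609.14021.

[LXZ] K. Liu, H. Xu, Y. Zhi, *Affine geometry and Frobenius algebra*, arXiv:2111.09517.

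[O1] B. Opozda, *A sectional curvature for statistical structures*, Linear Algebra Appl. 497 (2016); arXiv:1504.01279.

[O2] B. Opozda, *Some inequalities and applications of Simons' type formulas in Riemannian, affine and statistical geometry*, arXiv:2105.04676.

[VLS] L. Vrancken, A.-M. Li, U. Simon, *Affine spheres with constant affine sectional curvature*, Math. Z. 206 (1991).
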